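# Local Zeta Functions of Smooth and Singular Fibres from the Picard–Fuchs Equations Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deformation method of Candelas, de la Ossa and Kuusela computes zeta functions of multiparameter Calabi–Yau threefolds from conjectural expressions for an initial Frobenius matrix and for a denominator. We give an unconditional method that applies in any dimension and to any number of parameters. When the monodromy is irreducible, the initial matrix is determined up to sign by the intersection form and linear congruences among the period coefficients whose index is divisible by $p$. The Euler factor of any fibre then follows from a residue formula with coefficients independent of $p$. The formula covers conifold points, K-points and all other degenerations, and no large complex structure point is needed. For all but finitely many $p$, one Euler factor costs $p^{1/2}(\log p)^{O(1)}$ bit operations, and the factors of a rational fibre at all $p\le N$ cost $N(\log N)^{3+o(1)}$.

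## 1 Introduction

The local zeta functions of a Calabi–Yau manifold are used to identify modular forms, attractor points and flux vacua. Such a manifold is often known far better through its Picard–Fuchs equations than through defining polynomials, so it is desirable to compute the zeta function from these equations only.

A method for doing so was developed for one parameter in [1], and for $m$ parameters by Candelas, de la Ossa and Kuusela [2]. It writes the numerator of the zeta function as

$$R_p(\boldsymbol\varphi,T)=\det\big(I-T\,U_p(\boldsymbol\varphi)\big),\qquad U_p(\boldsymbol\varphi)=E(\boldsymbol\varphi^p)^{-1}\,U_p(\mathbf 0)\,E(\boldsymbol\varphi),$$

where $E$ is the logarithm-free period matrix at a large complex structure point. The method has four limitations, which are pointed out in [2].

1. The value of $U_p(\mathbf 0)$ and the denominator of $U_p(\boldsymbol\varphi)$ modulo $p^n$ are conjectural.
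2. A large complex structure point is required.
3. Conifold fibres are reached only for $m\le2$, and other singular fibres, such as K-points, not at all.
4. The series have on the order of $p^m$ terms. A reduction to one variable is known only in special cases.

The purpose of this paper is to remove all four, for all but finitely many primes. We restrict the system to the line from the origin to the point of interest, which we place at $t=1$, and write $E=\sum_jE_jt^j$. Our main results, derived in §3, are two formulae. The first (Theorem 1) says that the initial value $U_0$ is, up to a scalar and an explicit loss of precision, the only solution $V$ of the usual commutation relation and the congruences

$$\sum_{k=0}^{j}C_{j-k}\,V\,E_{pk}\equiv0\pmod{p^n},\qquad K\le j<L .$$

The second (Theorem 2) says that, whether or not the fibre is singular,

$$R_p=\det(I-T\Psi),\qquad \Psi\equiv\sum_{k=0}^{K-1}M_k\,U_0\,\Sigma_k\pmod{p^n}.$$

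At an ordinary point, $\Sigma_k$ is the partial sum $\sum_{j<pk}E_j$. For a rational point, the integers $K,L$ and the rational matrices $C_j,M_k$ do not depend on $p$. Only boundedly many terms of a fixed linear recurrence are therefore needed, which gives the running times stated in the abstract (Theorem 3). One sign per prime remains free. It is the sign $u_p$ of [2], which the differential equations cannot detect.

Several earlier works are close to ours. The methods of [1, 2] were developed further in [3, 4]. The algorithm of [3] still takes on the order of $p$ steps and keeps the conjectural input. Tuitman [5] reduced the deformation method to time $p^{1/2}$ for generic smooth hypersurfaces, starting from a diagonal fibre whose Frobenius matrix is known. Lauder [6] computed limit Frobenius structures at degenerate fibres, also starting from a known fibre. Samol and van Straten [7] treated conifold points by the unit root method. Initial values have been established for special families [8, 9], and Dwork [10] proved that an irreducible equation has at most one Frobenius structure up to a scalar. Theorem 1 is a finite and effective form of that uniqueness.

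Harvey [11] obtains the same exponents of $p$ and $N$ for schemes given by equations, and [12] computes hypergeometric traces in average polynomial time. What is new here is that the Picard–Fuchs system is the only input, that all degenerate fibres are included, and that the cost is polynomial in the size of the system on a line. We borrow the change of Frobenius lift in Appendix A from Kedlaya and Tuitman [13], and the fast matrix products from [14, 15].

In §2 we fix the setting and state the results that we quote. Examples are given in §4, and §5 lists the remaining limitations. Local estimates are collected in two appendices.

### 1.1 Conventions and notation

We write $v$ for the $p$-adic valuation. For a series or matrix, $v$ is the minimum over its coefficients, and *integral* means $v\ge0$. We put $\theta=t\,d/dt$, and $[f]_{<K}$ denotes the truncation of $f$ below degree $K$. Dwork's operator is

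$$\psi\Big(\sum f_jt^j\Big)=\sum f_{pk}s^k,\qquad\text{so that}\qquad \psi\big(g(t^p)f\big)=g(s)\,\psi(f).$$

The ring of Witt vectors of $\overline{\mathbb F}_p$ is $\mathcal O$, with Frobenius $\sigma$. The local coordinate at $c$ is $x=t-c$, or $x=1/t$ if $c=\infty$. The *Robba ring* at $c$ consists of the Laurent series in $x$ that converge on some annulus with outer radius $1$. For a Laurent series at $t=1$ we set

$$\operatorname{res}f=-\operatorname{Res}_{t=1}f\,\frac{dt}{t}.$$

| Symbol | Description | Ref. |
|---|---|---|
| $w,\ r$ | dimension of the fibres, rank of the middle cohomology | §2.1 |
| $Q,\ d$ | polynomial vanishing at the singular points of a line, and its degree | §2.3 |
| $\lambda,\ \nu=2\lambda+1$ | bounds for the local data | §2.3 |
| $Y,\ G$ | meromorphic solutions at $t=1$, and a dual matrix | §2.3 |
| $U(t),\ U_0$ | Frobenius matrix on a line, and its initial value | §3.1 |
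| $\mu,\ S,\ K,\ L$ | denominator and truncation data at precision $p^n$ | (3.3) |

## 2 Review of Frobenius Structures and Euler Factors

### 2.1 The family and its Picard–Fuchs system

Let $X$ be a smooth projective family of varieties of dimension $w\ge1$ over

$$\{\varphi_1\cdots\varphi_m\,\Delta(\boldsymbol\varphi)\ne0\}\subset\mathbb A^m_{\mathbb Q},\qquad \Delta(\mathbf 0)\neq0 .$$

Fix a basis of $H^w_{\rm dR}$, of rank $r$, with intersection matrix $W$. The periods are row vectors satisfying $\theta_iy=yB_i$, where $\theta_i=\varphi_i\partial_{\varphi_i}$. We assume that $B_i$ and $W^{\pm1}$ have entries in $\mathbb Q[\boldsymbol\varphi,1/\Delta]$, and that the matrices $\epsilon_i=B_i(\mathbf 0)$ are nilpotent. In particular, $\Delta$ includes the apparent singularities.

The origin may be a large complex structure point, as in [2]. It may equally be an ordinary point, in which case $\epsilon_i=0$.

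For all but finitely many $p$, these data have good reduction. The crystalline Frobenius for the lift $\boldsymbol\varphi\mapsto\boldsymbol\varphi^p$ then has a matrix $F$ over the $p$-adic completion of the coordinate ring. By Poincaré duality,

$$U_p:=p^wF^{-1}=W(\boldsymbol\varphi^p)^{-1}F^{\mathsf T}W(\boldsymbol\varphi).\tag{2.1}$$

Thus $U_p$ and $p^wU_p^{-1}$ are integral, and

$$\theta_iU_p=U_pB_i-pB_i(\boldsymbol\varphi^p)U_p,\qquad U_p^{\mathsf T}W(\boldsymbol\varphi^p)U_p=p^wW.\tag{2.2}$$

### 2.2 The Euler factor at an arbitrary point

Let $\boldsymbol\varphi\in(\mathbb F_p^\times)^m$. The line $t\mapsto t\boldsymbol\varphi$ is never contained in $\Delta=0$, so it defines a smooth variety $X_\eta$ over $\mathbb F_p((t-1))$. With $\mathcal I$ the inertia group, we define

$$R_p(\boldsymbol\varphi,T)=\det\big(1-T\,\mathrm{Frob}_p\mid H^w(X_{\bar\eta},\mathbb Q_\ell)^{\mathcal I}\big).\tag{2.3}$$

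At a smooth fibre, this is the factor of the zeta function that comes from $H^w$. The same holds when the family over the line extends projectively with smooth total space and the fibre has isolated singularities. Indeed, the vanishing cycles then lie in degree $w$, so specialisation is injective on $H^w$, and its image is the space of invariants [16, 3.6.1]. This includes the conifold fibres of [2]. In all cases, the reciprocal roots of $R_p$ have absolute value at most $p^{w/2}$ [16, 1.8.1].

### 2.3 Good lines

For $\boldsymbol a\in(\mathbb Z_p^\times)^m$, the system on the line $t\boldsymbol a$ is

$$\theta y=yB,\qquad B(t)=\sum_iB_i(t\boldsymbol a),\qquad \epsilon:=B(0)=\sum_i\epsilon_i .$$

The $\epsilon_i$ commute, so $\epsilon$ is nilpotent. Let $\lambda\ge1$ be an integer and put $\nu=2\lambda+1$. We call the line **good** if $p>4r\lambda\nu$ and the following data are given.

- **(G1)** A polynomial $Q\in\mathbb Z_p[t]$ of degree $d$, whose leading coefficient, constant term and discriminant are units, such that $Q(1)=0$ and $\Delta(t\boldsymbol a)$ divides a power of $Q$.
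- **(G2)** For each root $c$ of $Q$ and for $c=\infty$, a matrix $J_c\in GL_r(\mathcal O[x^{\pm1}])$, defined over $\mathbb Z_p$ if $c=1$, such that $J_c^{\pm1}$ involve only powers $x^i$ with $|i|\le\lambda$. In the system $x\,dz/dx=zA_c$ satisfied by $z=yJ_c$, the matrix $A_c$ is regular at $x=0$. The eigenvalues of $A_c(0)$, called exponents, are rational, with absolute values and denominators at most $\lambda$.
- **(G3)** A matrix $Y$ whose rows are a basis of the solutions over $\mathbb Q_p((t-1))$, such that the coefficients of $YJ_1$ up to order $\lambda$ are integral, and a matrix $G=\sum_{|i|\le\nu}G_i(t-1)^i$ over $\mathbb Z_p$ with $\operatorname{res}YG=I$.

By (G2), $Q^\nu B$ is a polynomial matrix of degree less than $(d+1)\nu$. If $\Delta(\boldsymbol a)$ is a unit, one can take $J_1=I$, $Y(1)=I$ and $G=tI/(1-t)$.

**Lemma 1.** *For all but finitely many $p$, every point of $(\mathbb F_p^\times)^m$ has a lift $\boldsymbol a$ whose line is good, with $d$ and $\lambda$ bounded, and at least one point has all its lifts good. A fixed $\boldsymbol a\in(\mathbb Q^\times)^m$ gives a good line for all but finitely many $p$, with $Q,Y,G$ rational and independent of $p$.*

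*Proof.* Work at the generic point of an irreducible subvariety of the torus over $\mathbb Q$. Take for $Q$ the squarefree part of $(t-1)\Delta(t\boldsymbol a)$. The $J_c$ exist because a Gauss–Manin connection has regular singularities and rational exponents [17]. A nonzero meromorphic solution at $t=1$ has order between $-2\lambda$ and $2\lambda$, so $G$ exists. The matrix $YJ_1$ is determined by its coefficients of order at most $\lambda$, which span the kernel of a finite linear system.

These are finitely many identities and rank conditions. They persist over a dense open subscheme, smooth over $\mathbb Z$, of the closure of the subvariety. Noetherian induction partitions the torus, away from finitely many primes, into finitely many such strata, one of which is open. By Hensel's lemma, each $\mathbb F_p$-point lifts within its stratum. A rational point is a special case of a subvariety. ∎

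### 2.4 Results on $p$-adic differential equations

Fix a good line, and let $U(t)$ be the matrix (2.1) of the restricted family for the lift $t\mapsto t^p$. We use four known results.

- **(a)** $U(t)$ is overconvergent [18, Théorème 5], so it lies in the Robba ring at $0$, at $\infty$ and at each root of $Q$. Consequently, the solutions at a generic point converge on the open unit disc [19, §17.2].
- **(b)** By Christol's transfer theorem [20], each of the local systems at these points is transformed into one with constant coefficients by a matrix $\Xi$ such that $\Xi^{\pm1}$ are analytic on $0<|x|<1$ and meromorphic at $0$. Hence its solutions in the Robba ring are exactly its formal meromorphic solutions.
- **(c)** Suppose that a connection $\nabla=d/dx+A$ of rank $\rho$ has $A$ integral, and that its generic solutions converge on the open unit disc. Then, for $k<p^{\kappa+1}$, the operator $\nabla^k/k!$ lowers valuations by at most $(\rho-1)\kappa$. This is the Dwork–Robba bound [21].
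- **(d)** For a smooth proper variety over $\mathbb F_p((x))$, the Frobenius-semisimplified Weil–Deligne representation on $H^w$ is defined over $\mathbb Q$ and independent of $\ell$, including $\ell=p$ [22]. In particular, (2.3) has rational coefficients and equals $\det(1-TF)$ on the horizontal sections over the Robba ring at $t=1$.

## 3 The Local Zeta Functions from the Picard–Fuchs System

### 3.1 The form of the matrix $U(t)$

Throughout §§3.1–3.3 the line is good. The following estimate is proved in Appendix A.

**Lemma 2.** *The expansion of $U$ at $0$ is a power series, and at $\infty$ it has a pole of order at most $2\lambda(p+1)$. Let $c$ be a root of $Q$, and put $\xi=t^p-\sigma(c)$. For every integer $k$, the polar part of $\xi^{\nu+k}U$ at $c$ has valuation at least $\max(0,3k/4)$.*

The logarithm-free period matrix is defined by

$$\theta E=EB-\epsilon E,\qquad E(0)=I.\tag{3.1}$$

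By (2.2), the series $\Phi=E(t^p)UE^{-1}$ satisfies $\theta\Phi=\Phi\epsilon-p\epsilon\Phi$. The operator on the right is nilpotent, so $\Phi$ is constant. Thus

$$U(t)=E(t^p)^{-1}U_0E(t),\qquad U_0\epsilon=p\epsilon U_0.\tag{3.2}$$

Given a precision $n\ge1$, we put

$$\mu=2n+4\nu,\qquad S=Q^\mu,\qquad K=d\mu+\nu,\qquad L=3rK.\tag{3.3}$$

At a root $c$, the polynomial $Q(t^p)$ equals $\xi$ times a unit of $\mathcal O[[x]]$. Also, $(t^p-1)^\nu G$ is a polynomial, and $2\lambda(p+1)+\nu<p\nu$. Lemma 2 and partial fractions therefore give

$$v\big(f-[f]_{<pK}\big)\ \ge\ \tfrac34(\mu-2\nu)\ \ge\ n\qquad\text{for } f=S(t^p)U\ \text{ and }\ f=S(t^p)UG.\tag{3.4}$$

For functions in the completion of $\mathbb Z_p[t,1/Q]$, the valuation $v$ is the Gauss valuation. It is the same in the expansions at all points.

### 3.2 Fixing the initial value

Call a good line **rigid** if the equation $\theta H+[B,H]=0$ has no nonzero traceless solution modulo $p$ with entries of the form $h/Q^{4\lambda}$, $\deg h\le4\lambda(d+1)$. We show in §3.4 that rigid lines exist when the monodromy is irreducible.

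**Theorem 1.** *Suppose that the line is rigid, and write $S(s)E(s)^{-1}=\sum_jC_js^j$. Let $\mathcal M$ be the module of matrices $V\in\operatorname{Mat}_r(\mathbb Z_p)$ such that*

$$V\epsilon=p\epsilon V,\qquad\sum_{k=0}^jC_{j-k}VE_{pk}\equiv0\pmod{p^n}\quad\text{for }K\le j<L.\tag{3.5}$$

*Let $\kappa$ be the largest integer with $p^\kappa\le10\,dwr^4\nu^3n$, and put $n'=n-w(r+1)-2(w+r^2)\kappa$. Then*

$$U_0\ \in\ \mathcal M\ \subset\ \mathbb Q_pU_0+p^{n'}\operatorname{Mat}_r(\mathbb Z_p).$$

*Proof.* Put $P=S\,\psi(U)$. By (3.2), $P=SE^{-1}U_0\,\psi(E)$. By (3.4), $P\equiv P_0:=[P]_{<K}$ modulo $p^n$. This says that $U_0\in\mathcal M$.

For the second inclusion we may assume $n'>0$. We show that any $V\in\mathcal M$ produces an approximately horizontal endomorphism, which rigidity forces to vanish.

*Step 1: a formal horizontal endomorphism.* Write $VU_0^{-1}=uI+C$ with $\operatorname{tr}C=0$. Then $v(u),v(C)\ge-w$, and $C$ commutes with $\epsilon$. Hence $Z=E^{-1}CE$ is traceless and satisfies $\theta Z+[B,Z]=0$.

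By (3.1), $E^{\pm1}$ are integral modulo $t^p$. By (3.2) and induction, they have valuation at least $-jw$ modulo $t^{p^{j+1}}$. Since $\mu\le5\nu n$, we have $L\le18rd\nu n<p^{\kappa+1}$. So $p^bZ$ is integral modulo $s^L$, where $b=w+2w\kappa$.

The sums in (3.5) are the coefficients of $(u+Z)P$. Therefore

$$p^bZP\equiv P_1\pmod{(p^n,s^L)},\qquad P_1:=[p^bZP]_{<K}.$$

*Step 2: a rational approximation.* Put $D=\det P_0$ and $\mathcal N=P_1\operatorname{adj}P_0$. Then $\mathcal N\equiv p^bDZ$ modulo $(p^n,s^L)$. It follows that

$$\operatorname{tr}\mathcal N\qquad\text{and}\qquad Q^\nu\big(D\,\theta\mathcal N-\mathcal N\,\theta D+D\,[B,\mathcal N]\big)$$

vanish modulo $(p^n,s^L)$. Both are polynomials of degree less than $2rK+K\le L$, so they vanish modulo $p^n$.

Let $\delta=wr/2$. By (2.2), $v(\det U_0)=\delta$. Since $P(0)=S(0)U_0$, we have $e:=v(\det P)\le\delta$. The matrix

$$H=p^eP_1P^{-1}$$

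has entries in the $p$-adic completion $\mathcal G$ of the local ring $\mathbb Z_p[s]_{(p)}$. The polynomial $p^{-e}D$ is a unit of $\mathcal G$, and $H\equiv\mathcal N/(p^{-e}D)$ modulo $p^{n-e}$. Hence

$$\theta H+[B,H]\equiv0,\qquad\operatorname{tr}H\equiv0\pmod{p^{n-\delta}}.\tag{3.6}$$

*Step 3: removing the poles.* In Appendix B we deduce from (3.6) that, modulo $p^{n-\delta-2r^2\kappa}$, the matrix $H$ has poles only at $\infty$ and at the roots of $Q$, of order at most $4\lambda$. Rigidity, applied to one $p$-adic digit at a time, gives $H\equiv0$ to this precision.

Now $p^eP_1=HP$ and $P_1(0)=p^bS(0)CU_0$. Therefore

$$v(V-uU_0)=v(CU_0)\ge n-2\delta-2r^2\kappa-b=n'.\qquad∎$$

The scalar is fixed by the intersection form. Suppose $n'>w$, and choose among generators of $\mathcal M$ a matrix $V$ of least valuation. Then $v(V)\le v(U_0)\le w$. So $V\equiv uU_0$ modulo $p^{n'}$, with $uU_0$ integral and $v(u)\le0$. By (2.2),

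$$V^{\mathsf T}W(\mathbf 0)V\equiv u^2p^w\,W(\mathbf 0)\pmod{p^{n'}}.\tag{3.7}$$

This determines $u^2$ up to a factor in $1+p^{n'-w}\mathbb Z_p$, and hence $\pm U_0$ modulo $p^{n'-w}$. When the monodromy is irreducible, the system determines $W$ up to a scalar, which cancels from (3.7). The sign cannot be removed, since $-U_p$ also satisfies (2.2).

The congruences (3.5) say that $L-K$ particular coefficients of $S(t^p)E(t^p)^{-1}VE(t)$ vanish. In [2], the initial value is found experimentally by requiring a series of this kind to terminate. Theorem 1 proves that this test, applied on a rigid line with the data (3.3), selects the true Frobenius matrix.

### 3.3 Evaluating at an arbitrary fibre

At a singular fibre, $U(t)$ cannot be evaluated at $t=1$. We take a residue instead. Define

$$\Sigma_k=\text{coefficient of }t^{pk}\text{ in }E(t)G(t),\qquad M_k=\operatorname{res}\left(\frac{Y(s)}{S(s)}\,\big[s^kS(s)E(s)^{-1}\big]_{<K}\right).\tag{3.8}$$

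The prime $p$ does not enter the definition of $M_k$.

**Theorem 2.** *On any good line there is an integral matrix $\Psi$ with $R_p(\boldsymbol a\bmod p,\,T)=\det(I-T\Psi)$. For every $n\ge1$,*

$$\Psi\equiv\sum_{k=0}^{K-1}M_k\,U_0\,\Sigma_k\pmod{p^n}.\tag{3.9}$$

*Proof.* By (2.2), the rows of $Y(t^p)U(t)$ are solutions in the Robba ring at $t=1$. By §2.4(b), there is a constant matrix $\Psi$ with

$$Y(t^p)\,U(t)=\Psi\,Y(t).\tag{3.10}$$

The columns of $W^{-1}Y^{\mathsf T}$ are a basis of the horizontal sections. Transposing (3.10) and using (2.1) shows that Frobenius acts on this basis by $\Psi^{\mathsf T}$. The formula for $R_p$ now follows from §2.4(d).

Write $Y=\sum_{k\ge-2\lambda}Y_k(t-1)^k$ and $\xi=t^p-1$. Multiplying (3.10) by $G$ and taking residues gives

$$\Psi=\sum_kY_k\operatorname{res}\big(\xi^kUG\big).\tag{3.11}$$

We bound the two factors in each term. For $j>\lambda$, the coefficient of order $j$ in $YJ_1$ is an integral combination of earlier ones, multiplied by $(j-A_1(0))^{-1}$. For an exponent $\alpha/\beta$, the numbers $\beta i-\alpha$ with $\lambda<i\le j$ are distinct positive integers, none exceeding $\lambda(j+\lambda)$. Their product has valuation at most $\lambda(j+\lambda)/(p-1)$. Since $Y_k$ involves only $j\le k+\lambda$, this and Lemma 2 give

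$$v(Y_k)\ge-\frac{r\lambda(k+2\lambda)}{p-1}\ge-\frac{k+\nu}{4\nu},\qquad v\big(\operatorname{res}\xi^kUG\big)\ge\max\big(0,\tfrac34(k-2\nu)\big).$$

Every term of (3.11) thus has valuation greater than $-1$, so $\Psi$ is integral. Moreover, since $\nu\ge3$,

$$\tfrac34(k-2\nu)-\frac{k+\nu}{4\nu}\ \ge\ \tfrac23k-\tfrac32\nu-\tfrac14\ \ge\ n\qquad\text{for }k\ge\mu .$$

Modulo $p^n$ we may therefore drop the terms with $k\ge\mu$. By (3.4) and the same inequality at $k=\mu$, we may replace $UG$ in the remaining terms by $\Pi/S(t^p)$, where $\Pi=[S(t^p)UG]_{<pK}$.

For any $f\in\mathbb Z_p((s-1))$ and any polynomial $\Pi$, we have

$$\operatorname{res}\big(f(t^p)\,\Pi(t)\big)=\operatorname{res}\big(f\,\psi(\Pi)\big).\tag{3.12}$$

It suffices to check this for $f=(s-1)^{-i}$ with $i\ge1$ and $\Pi=t^j$. By the residue theorem, the left side is the constant term of $t^j(t^p-1)^{-i}$ at $0$ minus its constant term at $\infty$. Both vanish unless $p\mid j$, and in that case they are unchanged by the substitution $s=t^p$.

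Applying (3.12) with $f=(s-1)^k/S(s)$ for each $k<\mu$ gives $\Psi\equiv\operatorname{res}\big(YS^{-1}\psi(\Pi)\big)$. Finally, by (3.2),

$$\psi(\Pi)=\Big[SE^{-1}U_0\sum_k\Sigma_ks^k\Big]_{<K},$$

which yields (3.9). ∎

### 3.4 Passing from one line to another

Theorem 2 does not require rigidity. It is enough to find the initial value on one rigid line and transfer it to the others.

**Lemma 3.** *For all but finitely many $p$, there is a matrix $U_p(\mathbf 0)$ such that on every good line*

$$U_0=\exp\Big(\sum_i\tau_i\epsilon_i\Big)\,U_p(\mathbf 0),\qquad\tau_i=\log a_i^{\,p-1}.\tag{3.13}$$

*Proof.* Define $B_{\boldsymbol k}$ by $\theta_1^{k_1}\cdots\theta_m^{k_m}y=yB_{\boldsymbol k}$. The Frobenius lifts $t^p\boldsymbol a$ and $t^p\boldsymbol a^p$ are related by parallel transport, so

$$U(t)=\Big(\sum_{\boldsymbol k}\frac{\boldsymbol\tau^{\boldsymbol k}}{\boldsymbol k!}B_{\boldsymbol k}(t^p\boldsymbol a)\Big)\,U_p(t\boldsymbol a).$$

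The first factor lies in $GL_r(\mathbb Z_p[[t]])$ and equals $\exp\sum\tau_i\epsilon_i$ at $t=0$.

Expand $U_p(t\boldsymbol\varphi)=\sum_{j\in\mathbb Z}U^{(j)}(\boldsymbol\varphi)t^j$, with $U^{(j)}$ over the completion of $\mathbb Z_p[\boldsymbol\varphi^{\pm1}]$. For $j<0$, Lemmas 1 and 2 show that $U^{(j)}$ vanishes on a whole residue class, hence identically. Then (2.2) gives $\theta_iU^{(0)}=U^{(0)}\epsilon_i-p\epsilon_iU^{(0)}$. By nilpotence, $U^{(0)}$ is constant, and we take $U_p(\mathbf 0)=U^{(0)}$. ∎

**Lemma 4.** *If the complex monodromy representation on $H^w$ is irreducible, some $\boldsymbol a\in(\mathbb Q^\times)^m$ gives a rigid line for all but finitely many $p$.*

*Proof.* Let $\Gamma$ be the monodromy group. Over a dense Zariski open set of directions, the punctured lines through the origin form a fibre bundle. The monodromy group $\Gamma'$ of such a line is therefore normal in $\Gamma$. Every loop of directions lifts to a loop arbitrarily close to the origin. So $\Gamma/\Gamma'$ is generated by the commuting unipotent matrices $\exp(2\pi\mathrm i\,\epsilon_j)$.

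The commutant of $\Gamma'$ is a submodule of the semisimple $\Gamma$-module $\operatorname{End}H^w$, and $\Gamma$ acts on it through commuting unipotent operators. The action is thus trivial, and by Schur's lemma the commutant consists of scalars.

For a rational direction in this open set, the linear system that defines rigidity has only the zero solution over $\mathbb Q$. The same holds modulo every good prime that does not divide a fixed nonzero maximal minor. ∎

### 3.5 Fast evaluation

**Theorem 3.** *Suppose that the monodromy on $H^w$ is irreducible. There are deterministic algorithms, depending only on the Picard–Fuchs system and $\Delta$, with the following properties. Here $p$ lies outside a finite set, and $u_p=\pm1$ is a sign that does not depend on the fibre.*

1. *Given $p$ and any $\boldsymbol\varphi\in(\mathbb F_p^\times)^m$, the polynomial $R_p(\boldsymbol\varphi,u_pT)$ is computed in $p^{1/2}(\log p)^{O(1)}$ bit operations.*
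2. *For a fixed $\boldsymbol\varphi\in(\mathbb Q^\times)^m$, these polynomials are computed for all $p\le N$ in $N(\log N)^{3+o(1)}$ bit operations.*

*Once the data (G1)–(G3) of the two lines used are given, the implied constants are polynomial in $r,w,d,\lambda$ and the length of those data.*

*Proof.* The coefficients of $R_p$ are rational. They are $\ell$-integral for $\ell\ne p$ by (2.3), and $p$-integral by Theorem 2. Their absolute values are at most $2^rp^{wr/2}$, so it suffices to find them modulo $p^{wr+r+1}$. The algorithm has three steps.

1. On the line of Lemma 4, solve (3.5) with $n'-w\ge wr+r+1$, and normalise by (3.7).
2. Choose a good line through the point by Lemma 1, and transfer the initial value to it by (3.13).
3. Evaluate (3.9) and take the characteristic polynomial.

The strata of Lemma 1 are independent of $p$, and lifting within a stratum is a Newton iteration. The linear algebra, the logarithms, and the matrices $C_j$ and $M_k$ take time polynomial in $\log p$ and the stated parameters. For a fixed system they take $(\log p)^{2+o(1)}$ operations. It remains to compute $E_{pk}$ and $\Sigma_k$ for $k<L$, and one square root.

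The series $E$ and $E/(1-t)^\nu$ satisfy equations of the form (3.1). After multiplication by $Q^\nu$, these have polynomial coefficients of degree at most $h=(d+1)\nu$. For either series, let $\boldsymbol e_j$ list the coefficients of orders $j-h,\dots,j$. Since $(\operatorname{ad}\epsilon)^{2r-1}=0$, we obtain a recurrence

$$Q(0)^\nu\,j^{2r-1}\,\boldsymbol e_j=\mathcal A(j)\,\boldsymbol e_{j-1}.\tag{3.14}$$

Here $\mathcal A$ is an integral polynomial matrix of size $r^2(h+1)$ and degree less than $2r$. The polynomial $(1-t)^\nu G$ has degree at most $2\nu\le h$, so $E_{pk}$ and $\Sigma_k$ can be read off from the respective vectors $\boldsymbol e_{pk}$.

The product of the scalars in (3.14) for $j\le pL$ has valuation at most $4rL$. To know $\boldsymbol e_{pk}$ modulo $p^{n_1}$, it is therefore enough to know that product and $\mathcal A(pk)\cdots\mathcal A(1)$ modulo $p^{n_1+8rL}$.

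For a single prime, put $q=\lceil\sqrt p\,\rceil$. Form the polynomial matrix $\mathcal A(z+q)\cdots\mathcal A(z+1)$, evaluate it at the multiples of $q$ by fast multipoint evaluation, and multiply the values [14]. The scalars are treated in the same way. This gives the first bound.

For a rational point, (3.14) has integer coefficients independent of $p$ after clearing denominators. For each $k$, group the factors into blocks of $k$. We need the product of the first $p$ blocks modulo a fixed power of $p$, for all $p\le N$. An accumulating remainder tree [15] computes these within the second bound.

The square root in (3.7) is found by the Tonelli–Shanks algorithm and Hensel lifting, in $(\log p)^{3+o(1)}$ operations, once a quadratic non-residue is known. The least non-residue is smaller than $\sqrt p+1$, and its mean over the primes is bounded [23]. Searching for it fits within both bounds. ∎

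## 4 Examples

### 4.1 Multiparameter Calabi–Yau threefolds

Consider a projective family in the setting of [2], so that $w=3$ and $r=2m+2$. In the derivative basis used there, $\epsilon_i$ acts on column vectors by

$$(z_0,\boldsymbol z_1,\boldsymbol z_2,z_3)\longmapsto(0,\ z_0\boldsymbol\delta_i,\ \mathbb Y_i\boldsymbol z_1,\ z_{2,i}),$$

where $\mathbb Y_i$ is the matrix of triple intersection numbers $Y_{ijk}$. The $\mathbb Y_i$ have no common kernel, so the common kernel of the $\epsilon_i$ is a line. Every nonzero subrepresentation of the monodromy contains this line. The monodromy is semisimple [24], hence irreducible.

Theorem 3 therefore applies to every such family. At a conifold point with one nonzero vanishing cycle, $Y$ has $2m+1$ rows, and (3.9) gives the factor of degree $2m+1$ for every $m$. At a K-point of a one-parameter family, $Y$ has two rows, and (3.9) gives the quadratic factor. Apparent singularities and intersections of components of the discriminant need no separate treatment.

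The origin can also be placed at an ordinary point or, for $m=1$, at a conifold point or K-point. So the method extends to irreducible families that have no point of maximal unipotent monodromy.

### 4.2 The nodal fibre of the Legendre family

Both formulae can be checked by hand for $y^2=x(x-1)(x-t)$. In the basis $\Omega,\ (1-t)\theta\Omega$,

$$B=\begin{pmatrix}0&t/4\\ 1/(1-t)&0\end{pmatrix},\qquad E=\begin{pmatrix}f&(1-t)\theta f\\ g&(1-t)(f+\theta g)\end{pmatrix},\qquad U_0=u\begin{pmatrix}1&0\\ \alpha&p\end{pmatrix},$$

where $f$ and $g$ have coefficients

$$f_j=\frac1{16^{j}}\binom{2j}{j}^2,\qquad g_j=4f_j\sum_{i=j+1}^{2j}\frac1i .$$

The exponents are $0$ at $t=1$, and $1/2$ at infinity with $J_\infty=\operatorname{diag}(1,1/t)$. With these values, the argument of Appendix A gives smaller data than (3.3) for every odd $p$. The matrix $(t^p-1)U$ is a polynomial modulo $p^2$, and the first column of $U$ is $O(t^{(p-1)/2})$ at infinity.

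The coefficient of $s^2$ in the top left entry of $(1-s)\psi(U)$ must then vanish modulo $p^2$. This is the congruence

$$\tfrac{19}{64}-\tfrac54f_p+f_{2p}-\tfrac p4g_p+\alpha\big(\tfrac7{32}-\tfrac14f_p\big)\equiv0\pmod{p^2}.$$

For $p=3$, we have $f_3\equiv4$, $f_6\equiv0$ and $3g_3\equiv8$ modulo $9$. So $\alpha\equiv6$, which agrees with Dwork's value $\alpha=\log16^{1-p}$ [25].

At the node, take $G=(t/(1-t),\,0)^{\mathsf T}$, $S=(1-s)^2$ and $K=3$. With $z=1-s$, the solution $Y=(1+z/4,\,-z/4)+O(z^2)$ has integral coefficients. Then (3.8) gives

$$\Psi\equiv\big(\tfrac{33}{16},\ \tfrac38\big)\,U_0\sum_{j<p}\binom{f_j}{g_j}\ -\ \big(\tfrac34,\ \tfrac14\big)\,U_0\sum_{j<2p}\binom{f_j}{g_j}\pmod{p^2}.$$

For $p=3$, the vectors $U_0\Sigma_1$ and $U_0\Sigma_2$ are $u(8,0)^{\mathsf T}$ and $u(1,4)^{\mathsf T}$ modulo $9$, so $\Psi\equiv-u$. The node at $t=0$ is not split over $\mathbb F_3$, so $u=-1$ and $\Psi\equiv1$. This is the correct value for the split node of $y^2=x(x-1)^2$.

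## 5 Summary and Outlook

For a family with irreducible monodromy and all but finitely many $p$, the Picard–Fuchs system determines the Euler factor at every point of $(\mathbb F_p^\times)^m$, up to one common sign. The congruences (3.5) give the initial value, (3.13) transfers it to any line, and (3.9) gives the factor. Only series in one variable occur, and no conjecture is used.

We have not proved the expression for $U_p(\mathbf 0)$ in terms of $\zeta_p(3)$, or the sharp denominator, proposed in [2]. The method does not need either. Our constants are far from optimal, as §4.2 shows, and we have not implemented the algorithms. The excluded primes include those of bad reduction of the family. At a worse than isolated singularity, we compute the Euler factor (2.3) of the degeneration along the line, which need not be the zeta factor of a particular singular model.

It would be useful to determine the smallest admissible $S$, $K$ and $L$, and to extend the method to primes at which singular points of the system collide.

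## Appendix A The Poles of $U(t)$

We prove Lemma 2, following the approach of [13]. Let $c$ be a root of $Q$. Then $\xi=t^p-\sigma(c)$ satisfies $x^p-\xi\in p\,\mathcal O[x]$. The series

$$\sum_{i\ge0}\frac{p^i}{i!}\,\xi^{-i}h_i(x),\qquad h_i\in\mathcal O[[x]],$$

form a ring $\mathcal D$, which contains $\xi/x^p$. Since $v(p^i/i!)\ge3i/4$, it suffices to show that $\xi^\nu U$ has entries in $\mathcal D$.

Define integral matrices $A_{c,i}$ by $x^i\,d^iz/dx^i=zA_{c,i}$ for solutions $z$ of the local system. Parallel transport from $\xi$ to $x^p$ is given by Taylor's formula,

$$\mathcal T=\sum_{i\ge0}\frac{(x^p-\xi)^i}{i!\,\xi^i}\,A^\sigma_{c,i}(\xi).$$

This matrix has entries in $\mathcal D$, is congruent to $I$ modulo $p$, and is invertible over the Robba ring. Write

$$U=J_c^\sigma(\xi)\,\mathcal T\,\hat U\,J_c(x)^{-1}.$$

Then $\hat U$ is integral, and it is the Frobenius matrix for the lift $x\mapsto x^p$:

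$$x\frac{d\hat U}{dx}=\hat UA_c(x)-pA_c^\sigma(x^p)\hat U .$$

With $\Xi$ as in §2.4(b), the matrix $\Xi^\sigma(x^p)\hat U\Xi^{-1}$ satisfies a system with constant coefficients, so it is a Laurent polynomial. Hence $\hat U$ is meromorphic at $x=0$. Its order is an eigenvalue of the map $\Phi\mapsto\Phi A_c(0)-pA_c^\sigma(0)\Phi$, and so is at least $-(p+1)\lambda$.

It follows that $x^{p(\lambda+1)}\hat UJ_c^{-1}$ and $\xi^\lambda J_c^\sigma(\xi)$ are integral power series. As $\xi/x^p\in\mathcal D$, the matrix $\xi^{2\lambda+1}U$ has entries in $\mathcal D$.

At $0$ and $\infty$ the lift is already $x\mapsto x^p$, so $\mathcal T=I$. At $0$ the exponents vanish and no change of basis is needed, so $U$ is a power series. At $\infty$ the pole has order at most $p\lambda+(p+1)\lambda+\lambda=2\lambda(p+1)$. ∎

## Appendix B The Poles of $H$

We prove the claim in Step 3 of Theorem 1. Choose a lift to $\mathbb P^1(\mathcal O)$ of each point of $\mathbb P^1(\overline{\mathbb F}_p)$, with $0$, $\infty$ and the roots of $Q$ among the lifts. Modulo $p^j$, an element of $\mathcal G$ has a Laurent expansion with finite polar part at each of these points.

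### B.1 A first bound

Say that $f\in\mathcal G$ has *growth* $\gamma$ if, for all $j\ge1$, its poles modulo $p^j$ have order at most $\gamma j$. Growths add under multiplication.

By Lemma 2, $Q^{\nu+2j}\psi(U)$ is congruent modulo $p^j$ to a polynomial of degree less than $d(\nu+2j)+\nu$. So $\psi(U)$ has growth $2\nu$, with poles only at $\infty$ and the roots of $Q$. The unit $f=p^{-e}\det\psi(U)$ therefore has growth

$$\gamma=2r\nu(\delta+1)\le3wr^2\nu .$$

The reduction of $f$ has at most $(d+1)\gamma$ poles, counted with multiplicity, and equally many zeros. At any point we can thus write $f=x^ih\,(1-g)$, with $|i|\le(d+1)\gamma$, $h\in\mathcal O[[x]]^\times$ and $g\equiv0$ modulo $p$.

For $j\ge1$, the pole of $g$ modulo $p^{j+1}$ has order at most $\gamma(j+1)+(d+1)\gamma\le(d+3)\gamma j$. So $g=\sum_{j\ge1}p^jg_j$, where $g_j$ has a pole of order at most $(d+3)\gamma j$. All powers of $g$ have the same form, and hence $1/f$ has growth $(d+3)\gamma$.

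Finally, $H=(P_1/S)\,f^{-1}\operatorname{adj}\psi(U)$. Its poles modulo $p^n$ have order at most

$$\mu+(d+4)\gamma n\le20\,dwr^2\nu n .$$

### B.2 Reduction by the differential equation

Put $\Theta=21\,dwr^2\nu n$. By the definition of $\kappa$, both $r^2\Theta$ and $\lambda^2(\Theta+2\lambda)$ are less than $p^{\kappa+1}$.

Let $c$ be $\infty$ or a root of $Q$. Put $\Lambda=\operatorname{Mat}_r(\mathcal O[[x]])$ and $\nabla=d/dx+x^{-1}\operatorname{ad}A_c$. By §B.1, we can represent $J_c^{-1}HJ_c$ modulo $p^{n-\delta}$ by some $H_c\in x^{-\Theta}\Lambda$. By (3.6), $\nabla H_c\equiv0$ modulo $p^{n-\delta}$. For $1\le k<p^{\kappa+1}$, the bound §2.4(c) gives

$$\binom{x\nabla}{k}H_c=\frac{x^k}{k}\,\frac{\nabla^{k-1}}{(k-1)!}\,\nabla H_c\equiv0\pmod{p^{\,n-\delta-r^2\kappa}}.\tag{B.1}$$

Let $\rho$ run over the $r^2$ differences of exponents, and put

$$\chi(z)=\prod_\rho\binom{z-\rho+\Theta}{\Theta-2\lambda}.$$

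Up to a constant, $\chi$ is the characteristic polynomial of $x\nabla$ on $x^{-\Theta}\Lambda/x^{-2\lambda}\Lambda$. Hence $\chi(x\nabla)H_c$ has a pole of order at most $2\lambda$.

On the other hand, $\chi$ maps $\mathbb Z_p$ to itself, so it is a $\mathbb Z_p$-combination of the $\binom zk$ with $k\le r^2\Theta$. By (B.1),

$$\chi(x\nabla)H_c\equiv\chi(0)H_c\pmod{p^{\,n-\delta-r^2\kappa}}.$$

It remains to bound $v(\chi(0))$. Write $\rho=\alpha/\beta$, with $0<\beta\le\lambda^2$ prime to $p$. Up to a unit, the corresponding factor of $\chi(0)$ is

$$\frac{1}{(\Theta-2\lambda)!}\prod_{i=2\lambda+1}^{\Theta}(\beta i-\alpha).$$

The numbers $\beta i-\alpha$ are positive and less than $p^{\kappa+1}$. For each $j\le\kappa$, at most $\lfloor(\Theta-2\lambda)/p^j\rfloor+1$ of them are divisible by $p^j$. So this factor has valuation at most $\kappa$, and $v(\chi(0))\le r^2\kappa$.

Modulo $p^{n-\delta-2r^2\kappa}$, the pole of $H_c$ therefore has order at most $2\lambda$, and that of $H$ has order at most $4\lambda$. At every other point, including $0$, the same argument applies with $J_c=I$, with all $\rho=0$, and with $2\lambda$ replaced by $0$. It shows that $H$ has no pole there to the same precision. ∎
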